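\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newcommand{\CC}{{\bf C}}
\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\OO}{{\cal O}}
\newcommand{\cA}{{\cal A}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\gl}{\mathfrak g}
\newcommand{\p}{\partial}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\id}{\operatorname{id}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf Codimension one map-germs\\ without good real perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A stable perturbation of a real map-germ is called {\it good} if its real
discriminant has as much top-dimensional homology as its complex
discriminant. Such perturbations always exist for parametrised plane curves
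\cite{AC,GZ}, but they are already rare for surfaces in 3-space \cite{MM}.
Cooper, Mond and Wik Atique \cite[Conjecture II]{CMW} conjectured that the
least degenerate unstable germs always have them:
\begin{quote}\it
every class of map-germs $(\CC^n,S)\to(\CC^p,0)$ of $\cA_e$-codimension $1$ in
the nice dimensions, $n\ge p-1$, has a real form with a good real perturbation.
\end{quote}
They proved this in corank 1. Houston \cite{Ho} obtained a corank 1 result for
$n<p$, and the topology of good real perturbations was recently studied by
Breva Ribes and Gim\'enez Conejero \cite{BG}.

We show that the conjecture is false, and we find all the dimensions in which
it holds. By Theorem \ref{main}, {\it it fails exactly when $p=n\ge3$ or
$p=n+1\ge6$}. The counterexamples have corank 2. With $q(v)=\sum v_i^2$, they are
\begin{align*}
\varphi_n(x,y,a,v)&=(x^2+ay,\ y^2+(q(v)-a)x,\ a,\ v), && v\in\CC^{n-3},\\
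\psi_n(x,y,a,b,d,v)&=(x^2+ax+by,\ y^2+(q(v)-b)x+dy,\ xy,\ a,\ b,\ d,\ v),
&& v\in\CC^{n-5}.
\end{align*}
These germs are not new. The real bifurcations of $\varphi_3$ are classical (see
\cite{Go}), the complex topology of $\psi_5$ was computed by Mond \cite{M2}, and
the others are their augmentations in the sense of \cite{CMW}.

For $p=n$ the obstruction is present in every codimension. The critical locus
is the determinantal hypersurface of the Jacobian matrix, so it has its own
number $\mu_\Sigma$ of vanishing cycles. Comparing it with the discriminant
through a mapping cone, we prove that the number $\beta$ of real vanishing
cycles of the discriminant and the number $\mu$ of complex ones satisfy
\begin{equation}\label{intro}
\beta\le\mu-\tfrac12(\mu_\Sigma-1+e).
\end{equation}
Here $e=1$ if the real critical locus is more than a point, and $e=0$
otherwise. Together with the equality of Tjurina and Milnor numbers of matrix
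singularities \cite{GM}, this shows that {\it no} finitely determined germ
$(\RR^3,0)\to(\RR^3,0)$ of corank at least 2 has a good real perturbation.

Section \ref{sec:sections} presents the examples as sections of stable germs.
Section \ref{sec:matrix} proves (\ref{intro}), and Section \ref{sec:images}
treats $\psi_n$ by a symmetry argument. Section \ref{sec:curves} shows that for
$n>p$ all germs in the conjecture have corank at most 1. The cases are put
together in Section \ref{sec:range}.

\subsection*{Notation}
Our general reference is \cite{MN}. The nice dimensions with $n\ge p-1$ are
\cite{Ma6}
$$p=n+1\le15;\quad p=n\le8;\quad p=n-1\le7;\quad p=n-2\le5;\quad
p\le n-3,\ p\le6.$$
The {\it corank} of a germ is $\min(n,p)$ minus its rank, maximised over the
branches. The {\it discriminant} $D(f)$ is the set of critical values, which is
the image when $p=n+1$. All representatives are taken over a small closed ball
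in the target, and $|t|$ is much smaller than its radius.

If $f_t$ is a stable perturbation of $f$, then $D(f_t)$ is homotopy equivalent
to a wedge of $\mu(f)$ spheres of dimension $p-1$ \cite{DM,M1}. This rests on
Siersma's theorem \cite{Si}, which we also use directly. Suppose that the zero
sets of a deformation $h_t$ of a function germ form a topologically trivial
family along the Milnor sphere. Then $h_t^{-1}(0)$ has the homotopy type of a
wedge of spheres of middle dimension. Their number is the sum of the Milnor
numbers of the critical points of $h_t$ off $h_t^{-1}(0)$.

A {\it real form} of $f$ is a real analytic germ $g$ whose complexification is
$\cA$-equivalent to $f$. A stable perturbation $g_t$ of $g$ is a member of a
real one-parameter unfolding whose complexified members are stable for
$t\neq0$. We put $\beta(g_t)=\rk H_{p-1}(D(g_t);\ZZ)$, where $D(g_t)$ is the real
discriminant. By Alexander duality this is the number of {\it bounded regions},
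that is, components of the complement of $D(g_t)$ in the ball which miss the
boundary sphere. The perturbation is {\it good} if $\beta(g_t)=\mu(f)$.

\section{Codimension one germs as sections of stable germs}\label{sec:sections}

Let $F:(\CC^{n+1},S)\to(\CC^{p+1},0)$ be stable, and let $\ell$ be a function on
the target such that $\ell\circ F$ is a submersion. Write $f_t$ for the
restriction of $F$ over $\{\ell=t\}$, and $f=f_0$. A vector field $\xi$ on the
target is {\it liftable} if $\xi\circ F=dF(\eta)$ for some vector field $\eta$.
By Damon's theorem \cite{Da},
\begin{equation}\label{damon}
\cA_e\mbox{-codim}\,f=\dim_\CC\OO_{\CC^{p+1},0}/I(\ell),\qquad
I(\ell)=(\ell)+\{\xi\cdot\ell:\ \xi\mbox{ liftable}\}.
\end{equation}
Every germ of codimension 1 arises in this way, with $F$ its miniversal
unfolding and $\ell$ the parameter.

We use two standard stable germs, with local algebras $\CC[x,y]/(x^2,y^2)$ and
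$\CC[x,y]/(x,y)^2$:
\begin{align*}
\Phi(x,y,a,b)&=(w_1,w_2,a,b),& w_1&=x^2+ay,\quad w_2=y^2+bx,\\
\Psi(x,y,a,b,c,d)&=(w_1,w_2,w_0,a,b,c,d),& w_1&=x^2+ax+by,\quad
w_2=y^2+cx+dy,\quad w_0=xy.
\end{align*}
Then $\varphi_n$ is the section of $\Phi\times\id_v$ by $\ell=a+b-q(v)$, and
$\psi_n$ is the section of $\Psi\times\id_v$ by $\ell=b+c-q(v)$.

For any germ $f$, we denote by $L$ the derivative at $0$ of $df$, regarded as a
linear map from the source to $\operatorname{Hom}(\ker d_0f,\operatorname{coker}d_0f)$.
It is onto if and only if $j^1f$ is transverse to the rank stratum, and this is
the case if $f$ is stable.

\begin{proposition}\label{codim}
The germs $\varphi_n$ $(n\ge3)$ and $\psi_n$ $(n\ge5)$ have
$\cA_e$-codimension $1$.
\end{proposition}
\begin{proof}
For $\varphi_n$ the map $L$ has rank 3 and a 4-dimensional target. For $\psi_n$
it has rank at most 5 and a 6-dimensional target. So both germs are unstable,
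and it is enough to show that $I(\ell)$ contains the maximal ideal $\mm$. In both
cases the fields $\p_{v_i}$ give $v_i\in I(\ell)$. Also, both $\Phi$ and $\Psi$
are homogeneous for the separate scalings of $x$ and of $y$, so there are two
liftable Euler fields.

For $\Phi$, the Euler fields give $2a-b$ and $2b-a$. The field
$$\xi=3a^2b\,\p_{w_1}+8bw_1\,\p_{w_2}+8w_2\,\p_b\qquad\mbox{lifts to}\qquad
\eta=2ay\,\p_x+(3ab-4xy)\,\p_y+8(y^2+bx)\,\p_b.$$
Hence $w_2\in I(\ell)$, and by symmetry $w_1\in I(\ell)$.

For $\Psi$, the Euler fields give $2b-c$ and $2c-b$. The field
$$\eta=(y+d)\p_x+c\,\p_y-2d\,\p_a-a\,\p_b-3c\,\p_d$$
sends $w_1,w_2,w_0$ to $2w_0+ad+bc$, $2cd$, $w_2$ respectively. It is therefore
the lift of a field $\xi$ with $\xi\cdot\ell=-a$. Next, the identity
$$x(w_0-bc)-y(w_1+bd)=-(aw_0+bw_2)$$
shows that $(w_0-bc)\p_a-(w_1+bd)\p_b$ and $(w_0-bc)\p_c-(w_1+bd)\p_d$ are also
lifts. They give $w_1+bd$ and $w_0-bc$. Finally the symmetry
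$x\leftrightarrow y$, $a\leftrightarrow d$, $b\leftrightarrow c$ gives $d$ and
$w_2+cd$. These functions generate $\mm$.
\end{proof}

\section{The critical locus as a matrix singularity}\label{sec:matrix}

In this section $g:(\RR^n,0)\to(\RR^n,0)$, $n\ge2$, is a singular germ of finite
codimension, and $g_t$ is a stable perturbation of it. We write $f$ and $f_t$ for
their complexifications. Homology has coefficients in $\ZZ/2$.

Let $\Sigma=\{\det df_t=0\}$ and $D=f_t(\Sigma)$. Since $f$ is stable away from
$0$, Siersma's theorem applies to $\det df_t$. Thus $\Sigma$ has the homotopy type
of a wedge of $(n-1)$-spheres, and we call their number $\mu_\Sigma$. Put $e=1$ if
$\det dg$ has real zeros other than $0$ arbitrarily near $0$, and $e=0$ otherwise.

We use Smith's inequality \cite[Chapter III]{Br}. For an involution of a finite
CW pair, it says that the total homology of the fixed pair has dimension at most
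that of the pair itself. Our spaces and maps are compact and subanalytic, and the
involution is complex conjugation.

\begin{theorem}\label{smith}
$\ \beta(g_t)\le\mu(f)-\tfrac12(\mu_\Sigma-1+e)$.
\end{theorem}
\begin{proof}
Put $\Sigma_\RR=\Sigma\cap\RR^n$, $D_\RR=D\cap\RR^n$ and
$\gamma=\dim H_{n-1}(\Sigma_\RR)$. We will prove
\begin{equation}\label{two}
\beta(g_t)\le \gamma+\mu(f)-\mu_\Sigma\qquad\mbox{and}\qquad
2\gamma+e\le1+\mu_\Sigma.
\end{equation}
The theorem follows on eliminating $\gamma$.

Write $H_*(D,\Sigma)$ for the homology of the mapping cone of
$\nu=f_t:\Sigma\to D$. Because $f_t$ is stable, the finite map $\nu$ is a
homeomorphism over the complement of a closed analytic subset $A\subset D$ of
dimension at most $n-2$. By excision, $H_*(D,\Sigma)=H_*(A,\nu^{-1}A)$. Both $A$
and $\nu^{-1}A$ have the homotopy type of Stein spaces of dimension at most $n-2$,
so they have no homology above that degree \cite{Ha}. Hence $H_j(D,\Sigma)=0$ for
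$j\ge n$. Since $D$ and $\Sigma$ are wedges of $(n-1)$-spheres, the long exact
sequence of the cone reduces to
$$0\to H_{n-1}(\Sigma)\to H_{n-1}(D)\to H_{n-1}(D,\Sigma)\to0,$$
and $H_*(D,\Sigma)$ has total dimension $\mu(f)-\mu_\Sigma$. Smith's inequality gives
the same upper bound for $H_*(D_\RR,\Sigma_\RR)$. From the exact sequence
$$H_{n-1}(\Sigma_\RR)\to H_{n-1}(D_\RR)\to H_{n-1}(D_\RR,\Sigma_\RR)$$
we get $\dim H_{n-1}(D_\RR)\le \gamma+\mu(f)-\mu_\Sigma$. The real discriminant
$D(g_t)$ lies in $D_\RR$, which has dimension at most $n-1$. So its
$(n-1)$-st homology injects into that of $D_\RR$. This proves the first inequality
in (\ref{two}).

For the second, note that $dg_t$ is transverse to the rank stratification. Near a
point of corank $k$, therefore, $\Sigma_\RR$ is the product of a manifold with the
cone of singular real $k\times k$ matrices. In this cone the matrices of corank 1
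form a dense connected manifold. It follows that the support of a mod 2 cycle of
dimension $n-1$ is a union of connected components of $\Sigma_\RR$, none of which
meets the boundary of the representative. So there are at least $\gamma$ components
which miss the boundary. If $e=1$, the real critical locus of $g$ reaches the
boundary, and by triviality along the boundary so does $\Sigma_\RR$. Thus
$\dim H_0(\Sigma_\RR)\ge \gamma+e$. Smith's inequality for $\Sigma$ now gives
$2\gamma+e\le1+\mu_\Sigma$.
\end{proof}

\begin{corollary}\label{obstr}
If $g$ has a good real perturbation, then $\mu_\Sigma\le1$. If in addition $g$ has
corank $2$ and $\rk L\ge3$, then $\mu_\Sigma=0$.
\end{corollary}
\begin{proof}
The first statement is immediate. In the second case, the quadratic part of
$\det dg$ is a non-zero multiple of $\det\circ L$. The determinant of real
$2\times2$ matrices has signature $(2,2)$, so it takes both signs on every subspace
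of dimension at least 3. Hence $\det dg$ takes both signs near $0$, and $e=1$.
\end{proof}

\begin{theorem}\label{phi}
For $n\ge3$, no real form of $\varphi_n$ has a good real perturbation.
\end{theorem}
\begin{proof}
The corank, the rank of $L$ and $\mu_\Sigma$ depend only on the complexification.
For $\varphi_n$ the first two are 2 and 3. The stable perturbation over
$\{\ell=t\}$ has Jacobian determinant
$$4xy-a\,(q(v)+t-a).$$
Its only critical point off its zero set is $x=y=0$, $v=0$, $a=t/2$, and this point
is non-degenerate. So $\mu_\Sigma=1$, and Corollary \ref{obstr} applies.
\end{proof}

In dimensions 3 and 4 we can compute $\mu_\Sigma$ algebraically. Let $M$ be a germ
of a family of square matrices on $\CC^3$ or $\CC^4$, such that $\det M$ has an
isolated singularity. Let $\tau(M)$ be the codimension, in the space of all matrix
germs of that size, of
$$tM(\theta)+\{AM+MB:\ A,B\in{\rm sl}(\OO)\}.$$
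Goryunov and Mond \cite[Section 4]{GM} proved that $\tau(M)$ is the rank of the
vanishing homology of $\{\det M_t=0\}$, for any perturbation $M_t$ transverse to the
rank strata.

\begin{theorem}\label{low}
Let $g$ have corank $k\ge2$ and arbitrary finite codimension.

(i) If $n=3$, then $g$ has no good real perturbation.

(ii) If $n=4$ and $g$ has a good real perturbation, then $k=2$ and $j^1g$ is
transverse to the corank $2$ stratum.
\end{theorem}
\begin{proof}
Away from $0$ the germ $f$ is stable. There its critical locus is singular only at
points of corank 2, and these are isolated because $n\le4$. So $\det df$ has an
isolated singularity, and $\mu_\Sigma=\tau(df)$. Reducing the quotient which defines
$\tau(df)$ modulo $\mm$ gives the cokernel of $L$. Hence
$$\mu_\Sigma\ge k^2-\rk L.$$
Suppose $g$ has a good real perturbation. Then $\mu_\Sigma\le1$, and $\rk L\le4$
forces $k=2$ and $\rk L\ge3$. By Corollary \ref{obstr}, $\mu_\Sigma=0$, so
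$\rk L=4$. This is impossible for $n=3$, and for $n=4$ it is the transversality
claimed.
\end{proof}

\section{Images with a circle of symmetries}\label{sec:images}

We turn to $\psi_n$. Its image has a vanishing cycle, and we will see that no real
picture contains one.

\begin{lemma}\label{mupos}
$\mu(\psi_n)\ge1$.
\end{lemma}
\begin{proof}
Let $h$ be a reduced equation for the image of $\Psi\times\id_v$, restricted to
$\{\ell=t\}$. Let $\omega$ be a primitive cube root of unity. The substitutions
$(x,y)\mapsto(\omega x,\omega^{-1}y)$, $x\leftrightarrow y$ and $v\mapsto-v$ induce
a finite group of symmetries of $\{\ell=t\}$ which preserves the image. Its fixed
locus is the line
$$w_1=w_2=a=d=0,\qquad v=0,\qquad b=c=t/2,$$
with coordinate $w_0$. Solving $x^2+by=y^2+bx=0$, we find that this line meets the
image exactly at $w_0=0$ and $w_0=b^2$. So on the line $h$ is a constant times
$w_0^i(w_0-b^2)^j$ with $i,j\ge1$. It has a critical point off the image, which tends
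to $0$ with $t$.

The group multiplies $h$ by constants, and these are 1 because $h$ does not vanish
identically on the fixed line. Since $h$ is invariant, the point just found is also
critical for $h$ on $\{\ell=t\}$. Now apply Siersma's theorem.
\end{proof}

Let $g:(\RR^n,0)\to(\RR^{n+1},0)$ have codimension 1, with miniversal unfolding
$G(x,t)=(g_t(x),t)$. Every stable perturbation of $g$ is equivalent to some $g_t$
with $t\ne0$. We take $G$ over $N=B\times[-\eta,\eta]$. Here the ball $B$ is so
small that $(B,D(g))$ is a cone over its boundary, and $\eta$ is much smaller than
its radius.

\begin{lemma}\label{pointed}
If $\beta(g_t)>0$ for small $t>0$, then $N\setminus D(G)$ has a connected component
$W$ such that $0\in\overline W$ and $t>0$ on $W$.
\end{lemma}
\begin{proof}
The pairs $(B,D(g_t))$ form a trivial family over $(0,\eta]$. So a bounded region
sweeps out a component $W$ of $(N\setminus D(G))\cap\{t>0\}$ which misses
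$\p B\times(0,\eta]$. By compactness, $\overline W$ meets $\{t=0\}$. We claim that it
does so only at the origin.

Suppose $(y,0)\in\overline W$ with $y\ne0$. As $g$ is stable over $y$, the family is
trivial near $(y,0)$. Hence $\overline W$ also contains a point $(y',0)$ with
$y'\notin D(g)$, and $(y',t)\in W$ for small $t>0$. The cone structure provides a
path from $y'$ to $\p B$ which avoids $D(g)$. For small $t$ this path also avoids
$D(g_t)$, so $W$ meets $\p B\times(0,\eta]$. This contradiction proves the claim.

Since $0\in D(G)$, the claim shows that $W$ is closed as well as open in
$N\setminus D(G)$.
\end{proof}

\begin{theorem}\label{psi}
For $n\ge5$, every stable perturbation $g_t$ of a real form $g$ of $\psi_n$ has
$\beta(g_t)=0$. In particular, none of them is good.
\end{theorem}
\begin{proof}
The local algebra of $g$ has a 2-dimensional maximal ideal of square zero, so it is
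$\RR[x,y]/(x,y)^2$. Stable germs are classified by their local algebras
\cite{Ma4}. Hence $G$ is equivalent to $\Psi_\RR\times\id_{\RR^{n-5}}$, where
$$\Psi_\RR:\CC\times\CC^2\to\CC\times\RR\times\CC^2,\qquad
(z,u_1,u_2)\mapsto(z^2+u_1z+u_2\bar z,\ |z|^2,\ u_1,\ u_2)$$
is regarded as a real map. It is stable, because its complexification is $\Psi$.
Let $(w,r,u,v)$, with $u=(u_1,u_2)$, be the coordinates on the target. In these
coordinates the parameter $t$ becomes a smooth function $\ell$.

The differential $d_0\ell$ is non-zero on the image of $d_0G$, which is the
$(u,v)$-space. It vanishes on the $v$-space, since otherwise $G$ would be a trivial
unfolding and $g$ would be stable. So $d_0\ell$ is non-zero on the $u$-space.

The substitution $z\mapsto\lambda z$, $\lambda\in\CC^*$, is a symmetry of $\Psi_\RR$.
It acts on the target by
$$\lambda\cdot(w,r,u_1,u_2)=(\lambda^2w,\ |\lambda|^2r,\ \lambda u_1,\
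\lambda^2\bar\lambda^{-1}u_2).$$
Choose a small polydisc $U\subset N$ centred at $0$ in these coordinates. It is
preserved by this action for $0<|\lambda|\le1$, and by $v\mapsto\rho v$ for
$0\le\rho\le1$. Both sets of parameters are connected, so each component of
$U\setminus D(G)$ is preserved too.

Suppose that $\beta(g_t)>0$. After changing the sign of the parameter we may assume
$t>0$. Let $W$ be as in Lemma \ref{pointed}. The open set $W\cap U$ is non-empty and
is a union of components of $U\setminus D(G)$. It therefore contains a point
$(w,r,u,0)$ with $d_0\ell(u)\ne0$. Taking $\lambda=s$ real, we see that $W$ contains
$$(s^2w,\ s^2r,\ su,\ 0)\qquad\mbox{for all }\ 0<|s|\le1.$$
At these points $\ell=s\,d_0\ell(u)+O(s^2)$, which takes both signs. But $\ell>0$ on
$W$, a contradiction. The last statement follows from Lemma \ref{mupos}.
\end{proof}

\section{Codimension one germs with $n>p$}\label{sec:curves}

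\begin{theorem}\label{big}
If $(n,p)$ are nice dimensions with $n>p$, then every multi-germ
$f:(\CC^n,S)\to(\CC^p,0)$ of $\cA_e$-codimension $1$ has corank at most $1$.
\end{theorem}

Related questions about hyperplane sections of stable discriminants are studied in
\cite{ORW}. We first reduce the theorem to a statement about finitely many space
curves.

Let $F$ be the miniversal unfolding of $f$. It is stable, so the fibre of each branch
has Tjurina number $\tau\le p+1$. Suppose that a branch has corank $k\ge2$. Its fibre
is defined by $k$ equations of order at least 2 in $m=n-p+k$ variables. In the space
of 1-jets, the tangent space to the contact orbit is spanned by the $m$ partial
derivatives. Hence $\tau\ge k+(k-1)m$, and this is at least $2(n-p)+9$ if $k\ge3$. If
$k=2$ we use 2-jets. The linear coordinate changes and the combinations of the two
equations then contribute at most $m^2+3$ further dimensions, by Euler's relation.
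Hence
$$\tau\ge2+2m+m(m+1)-m-(m^2+3)=2(n-p)+3.$$
Comparing with the list of nice dimensions, we see that only $n=p+1$, $k=2$,
$\tau\le8$ is possible.

The fibre is then a non-planar complete intersection curve $X\subset\CC^3$ with
$\tau\le8$. Such a curve is simple, and by Giusti's classification \cite{Gi} it is
one of
$$S_5,\ S_6,\ S_7,\ S_8,\ T_7,\ T_8,\ U_7,\ U_8,\ W_8.$$
Let $F_X$ be the miniversal deformation of $X$, regarded as a stable germ, and let
$V=\mm/\mm^2$ be the cotangent space to its base. By minimality, the liftable fields
of $F_X$ vanish at the origin. Let $\gl\subset\operatorname{End}(V)$ be the space of
their linear parts.

\begin{lemma}\label{cyclic}
If $X$ is the fibre of a branch of a codimension $1$ germ, then
$V=\CC\lambda+\gl\cdot\lambda$ for some $\lambda\in V$.
\end{lemma}
\begin{proof}
By Mather's description of stable multi-germs \cite{Ma4}, we may take the target of
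$F$ to be a product $B_1\times\dots\times B_r\times Z$. Here the $i$-th branch is the
product of a minimal stable germ over $B_i$ with the identity on the other factors.
The liftable fields are generated by those of the minimal germs, together with the
coordinate fields $\p_z$ on $Z$. Let $V_i$ and $\gl_i$ be the spaces attached to $B_i$.

By (\ref{damon}), $I(\ell)=\mm$. In particular the functions $\p_z\ell$ vanish at $0$,
so $d_0\ell=\sum\lambda_i$ with $\lambda_i\in V_i$. Moreover $\mm/\mm^2$ is spanned by
$d_0\ell$, the subspaces $\gl_i\cdot\lambda_i\subset V_i$, and the linear parts of the
$\dim Z$ functions $\p_z\ell$. Counting dimensions shows that $d_0\ell$ and the
$\gl_i\cdot\lambda_i$ span $\bigoplus V_i$. Now project to $V_i$.
\end{proof}

Each of the nine curves is weighted homogeneous. Let $a_1,a_2,a_3$ be the weights of
the variables, $d_1,d_2$ the degrees of the equations, and
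$s=d_1+d_2-a_1-a_2-a_3$. In all nine cases $s>0$. The ring $\OO_X$, its module of
derivations $\Theta$, and the spaces $V$ and $\gl$ are graded. Write $o(\delta)$ for
the coefficient of $t^\delta$ in the Hilbert series
$\prod(1-t^{d_j})/\prod(1-t^{a_i})$ of $\OO_X$.

\begin{lemma}\label{fields}
For $\delta\ne s$ we have $\dim\gl_\delta\le\dim\Theta_\delta=o(\delta)$.
\end{lemma}
\begin{proof}
Let $E$ be the Euler field of $X$. Every derivation has the form $\phi E$, with $\phi$
in the total ring of fractions and $\phi\,\mm_X\subset\OO_X$. Since $\OO_X$ is
Gorenstein, $(\OO_X:\mm_X)/\OO_X$ is one-dimensional and lies in degree $s$. This
gives the equality.

Let $\xi\circ F_X=dF_X(\eta)$, with $\xi$ and $\eta$ homogeneous of degree $\delta$.
Then $\eta$ induces a derivation of $\OO_X$. It suffices to show that $\xi$ has no
linear part when this derivation is zero. In that case $\eta=\sum u_j\eta_j$, where the
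$u_j$ are the coordinates of the base, pulled back by $F_X$. Write the linear part of
$\xi$ as $\sum u_jc_j$, with the $c_j$ constant fields. Then
$$\sum u_j\,(dF_X(\eta_j)-c_j)\equiv0\pmod{(u)^2}.$$
The $u_j$ form a regular sequence on the source, so
$c_j\equiv dF_X(\eta_j)$ modulo $(u)$. Thus $c_j$ has zero Kodaira--Spencer class,
and $c_j=0$ by minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{big}]
The Jacobian matrix of the equations gives an exact sequence
$0\to\Theta\to\OO_X^3\to\OO_X^2\to T^1_X\to0$, and $\Theta$ has no elements of negative
degree. So the number of deformation parameters of weight $w>0$ is
$$o(d_1-w)+o(d_2-w)-o(a_1-w)-o(a_2-w)-o(a_3-w).$$
This accounts for all $\tau$ parameters. The results are in the table, where
$2\le j\le5$.
$$
\begin{array}{l|l|c|c|l|c|c|c}
X&\mbox{equations}&a_1,a_2,a_3&s&\mbox{weights of }V&\kappa&\dim\overline V&R\\ \hline
S_{j+3}&x^2+y^2+z^j,\ yz&j,j,2&j&2,4,\dots,2j;\ 2,j,j+2&2&\ge2&1\\
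T_7&x^2+y^3+z^3,\ yz&3,2,2&3&1,2,2,4,4,4,6&2&3&2\\
T_8&x^2+y^3+z^4,\ yz&6,4,3&6&1,3,4,6,7,8,9,12&6&4&3\\
U_7&x^2+yz,\ xy+z^3&4,5,3&5&2,3,4,5,6,8,9&4&3&2\\
U_8&x^2+yz+z^3,\ xy&3,4,2&4&1,2,3,3,4,5,6,7&3&4&3\\
W_8&x^2+z^3,\ y^2+xz&6,5,4&7&2,3,4,6,7,8,10,12&4&3&2
\end{array}
$$
Let $\overline V$ be the quotient of $V$ by the span of the parameters of weight greater
than $\kappa$. As $\gl$ has no elements of negative degree, it acts on $\overline V$.
The piece $\gl_\delta$ acts trivially unless $\delta$ is a difference of two weights of
$\overline V$. In each row $s$ is not such a difference.

By Lemma \ref{fields}, the image of $\CC\lambda+\gl\cdot\lambda$ in $\overline V$ has
dimension at most $1+\sum o(\delta)$, summed over these differences. For $T_7$, $U_7$
and $W_8$ only $\delta=0$ contributes. For $T_8$ and $U_8$ there is one further
contribution, from the monomial $z$. For $S_{j+3}$ only $\gl_0$ acts. It is spanned by
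the Euler field, which acts on $\overline V$ as a scalar, so the dimension is at most 1.

These bounds are listed in the column $R$. In every case $R<\dim\overline V$, which
contradicts Lemma \ref{cyclic}.
\end{proof}

\section{The range of validity of the conjecture}\label{sec:range}

\begin{theorem}\label{main}
Let $(n,p)$ be nice dimensions with $n\ge p-1$. The following are equivalent.
\begin{enumerate}
\item Every multi-germ $(\CC^n,S)\to(\CC^p,0)$ of $\cA_e$-codimension $1$ has a real
form with a good real perturbation.
\item Every such multi-germ has corank at most $1$.
\item Either $n>p$, or $p=n\le2$, or $p=n+1\le5$.
\end{enumerate}
\end{theorem}
\begin{proof}
That (2) implies (1) is Theorem 7.3 of \cite{CMW}.

If (3) fails, then $p=n\ge3$ or $p=n+1\ge6$. By Proposition \ref{codim} and Theorems
\ref{phi} and \ref{psi}, $\varphi_n$ or $\psi_n$ is then a counterexample to (1).

It remains to show that (3) implies (2). For $n>p$ this is Theorem \ref{big}. In the
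other two cases, consider the miniversal unfolding, which is stable and has source of
dimension $n+1$. Its locus of corank at least 2 is empty or has codimension 4 if $p=n$,
and is empty or has codimension 6 if $p=n+1$. Under (3), $n+1$ is smaller than this
codimension, so the locus is empty.
\end{proof}

\begin{remark}
Theorem \ref{main} decides the conjecture for each pair of dimensions. Where the
conjecture fails, it does not list all the codimension 1 germs which have good real
perturbations. We know of no such germ of corank greater than 1. By Theorem \ref{low},
there is no mono-germ of this kind for $n=p=3$, in any finite codimension.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AC} N.~A'Campo, Le groupe de monodromie du d\'eploiement des singularit\'es
isol\'ees de courbes planes I, Math. Ann. 213 (1975), 1--32.
\bibitem{Br} G.~Bredon, {\it Introduction to compact transformation groups}, Academic
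Press, 1972.
\bibitem{BG} I.~Breva Ribes and R.~Gim\'enez Conejero, Good real images of complex maps,
arXiv:2411.05701.
\bibitem{CMW} T.~Cooper, D.~Mond and R.~Wik Atique, Vanishing topology of codimension 1
multi-germs over $\RR$ and $\CC$, Compositio Math. 131 (2002), 121--160;
arXiv:math/9912016.
\bibitem{Da} J.~Damon, $\cA$-equivalence and the equivalence of sections of images and
discriminants, Lecture Notes in Math. 1462, Springer, 1991, 93--121.
\bibitem{DM} J.~Damon and D.~Mond, $\cA$-codimension and the vanishing topology of
discriminants, Invent. Math. 106 (1991), 217--242.
\bibitem{Gi} M.~Giusti, Classification des singularit\'es isol\'ees simples
d'intersections compl\`etes, Proc. Sympos. Pure Math. 40, Part 1 (1983), 457--494.
\bibitem{Go} V.~Goryunov, Local invariants of maps between 3-manifolds, J. Topology 6
(2013), 757--776.
\bibitem{GM} V.~Goryunov and D.~Mond, Tjurina and Milnor numbers of matrix
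singularities, J. London Math. Soc. 72 (2005), 205--224.
\bibitem{GZ} S.~M.~Gusein-Zade, Dynkin diagrams for singularities of functions of two
variables, Funct. Anal. Appl. 8 (1974), 295--300.
\bibitem{Ha} H.~Hamm, Zum Homotopietyp Steinscher R\"aume, J. reine angew. Math. 338
(1983), 121--135.
\bibitem{Ho} K.~Houston, A note on good real perturbations of singularities, Math. Proc.
Cambridge Philos. Soc. 132 (2002), 301--310.
\bibitem{MM} W.~L.~Marar and D.~Mond, Real map-germs with good perturbations, Topology 35
(1996), 157--165.
\bibitem{Ma4} J.~Mather, Stability of $C^\infty$ mappings IV, Publ. Math. IH\'ES 37
(1969), 223--248.
\bibitem{Ma6} J.~Mather, Stability of $C^\infty$ mappings VI: the nice dimensions,
Lecture Notes in Math. 192, Springer, 1971, 207--253.
\bibitem{M1} D.~Mond, Vanishing cycles for analytic maps, Lecture Notes in Math. 1462,
Springer, 1991, 221--234.
\bibitem{M2} D.~Mond, Disentanglements of corank 2 map-germs: two examples, Springer
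Proc. Math. Stat. 222, 2018.
\bibitem{MN} D.~Mond and J.~J.~Nu\~no-Ballesteros, {\it Singularities of mappings},
Springer, 2020.
\bibitem{ORW} R.~Oset Sinha, M.~A.~S.~Ruas and R.~Wik Atique, The extra-nice dimensions,
Math. Proc. Cambridge Philos. Soc. 173 (2022).
\bibitem{Si} D.~Siersma, Vanishing cycles and special fibres, Lecture Notes in Math.
1462, Springer, 1991, 292--301.
\end{thebibliography}
\end{document}
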